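\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\textup{L}}
\newcommand{\dd}{\,\textup{d}}

\numberwithin{equation}{section}

\title[Double averages via integration by parts]{Pointwise convergence of continuous-time double ergodic averages via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Christ, Durcik, Kova\v{c}, and Roos on a.e.\@ convergence of continuous-time double averages along $t$ and $t^2$, in its full range of exponents.
One integration by parts reduces the theorem to Birkhoff's ergodic theorem.
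\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that a pointwise ergodic theorem first obtained from multilinear harmonic analysis \cite{CDKR} is a consequence of Birkhoff's theorem and one-variable calculus.

By a \emph{flow} on a probability space $(X,\mathcal{F},\mu)$ we mean a jointly measurable measure-preserving action of $\R$. Take two flows $(S^t)_{t\in\R}$ and $(T^t)_{t\in\R}$, exponents $p,q\in[1,\infty]$ with $1/p+1/q\le1$, and functions $f_1\in\LL^p(X)$, $f_2\in\LL^q(X)$. The averages in question are
\begin{equation}\label{eqn:averages}
A_N(f_1,f_2)(x):=\frac1N\int_0^N f_1(S^tx)f_2(T^{t^2}x)\dd t,\qquad N>0.
\end{equation}
For each $t$ the integrand has $\LL^1(X)$-norm at most $\|f_1\|_p\|f_2\|_q$. Hence, by Tonelli's theorem, outside a single null set the averages are defined for all $N$ and are continuous in $N$. In particular, their upper limit in modulus is measurable. For the same reason, changing $f_1$ or $f_2$ on a null set affects the averages only on a null set independent of $N$.

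\begin{thm}\label{thm:main}
For any two flows $S,T$ on a probability space, any $p,q\in[1,\infty]$ with $1/p+1/q\le1$, and any $f_1\in\LL^p(X)$, $f_2\in\LL^q(X)$, one has
\[ \lim_{N\to\infty}A_N(f_1,f_2)=(E_Sf_1)(E_Tf_2)\quad\text{a.e.} \]
Here $E_S$ and $E_T$ are the conditional expectations with respect to the $\sigma$-algebras of $S$-invariant and $T$-invariant sets.
\end{thm}

The main result of Christ, Durcik, Kova\v{c}, and Roos \cite[Theorem~1]{CDKR} is the existence of this limit when $p,q>1$ and $S,T$ are the coordinate flows of an $\R^2$-action. Their proof rests on the trilinear smoothing inequality of \cite{CDR}. It also uses Calder\'{o}n transference, a maximal inequality, lacunary subsequences, and a continuous-time form of Bourgain's polynomial ergodic theorem.

The closest earlier work is that of Frantzikinakis \cite[Theorem~1.11 and Section~7]{Fra}. For bounded functions he removed the commutativity assumption, identified the limit, and treated several flows along Hardy field functions of separated growth. His proof needs no smoothing inequality and relies on changes of the time variable and the spectral theory of flows. Huang, Shao, and Xiao \cite{HSX} gave another proof for bounded functions, along with further extensions, using topological models, maximal inequalities, and Bourgain's theorem. The much deeper discrete-time analogue for commuting transformations was established in \cite{KMPW}.

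The contribution of this note is the proof. We keep the idea, found in \cite{Fra}, of exploiting the unequal speeds of the two flows on dense classes of functions; see \cite{DKS} for a related idea in discrete time. Our observation is that, for suitable classes, convergence holds at \emph{every} point by the integration by parts familiar from nonstationary phase. If $f_1$ is bounded and Lipschitz along $S$-orbits and $f_2$ has a bounded primitive along $T$-orbits, then differentiating the first factor in \eqref{eqn:averages} costs a constant, while integrating the second gains a factor $1/t$. Both kinds of functions are supplied by ordinary ergodic averages, taken over short and long intervals respectively. The same integration by parts, together with Birkhoff's theorem, controls the approximation errors and the passage to unbounded functions. Thus no spectral theory, Fourier analysis, or topological model is needed, and no maximal inequality is invoked.

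The argument is qualitative. It does not recover the decay estimate \cite[Lemma~3]{CDKR}, which is uniform over $\LL^2$ functions, and it says nothing about discrete time. On the other hand, it uses very little about the function $t^2$; see the remark at the end.

\subsection{Notation}
We write $\|f\|_p$ for the norm of $f$ in $\LL^p(X)$. Elements of $\LL^\infty(X)$ are represented by everywhere bounded functions. For a flow $S$ and $r>0$ put
\[ M^S_rf(x):=\frac1r\int_0^r f(S^tx)\dd t. \]
The only result that we quote from ergodic theory is \emph{Birkhoff's theorem for flows} \cite{Bir}, \cite[\S1.2]{Kre}:
\begin{equation}\label{eqn:birkhoff}
\lim_{r\to\infty}M_r^Sf=E_Sf\quad\text{a.e., for every flow $S$ and every $f\in\LL^1(X)$.}
\end{equation}
Being a conditional expectation, $E_S$ preserves integrals and is a contraction on each $\LL^p(X)$.

\section{Ergodic-theoretic reductions}

We will apply the following statement about functions on the half-line to individual orbits.

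\begin{prop}\label{prop:main}
Let $b\colon[0,\infty)\to\C$ be such that $b(t)$ and $b(t^2)$ are integrable on bounded intervals, and put $B(s):=\int_0^s b(u)\dd u$.
\begin{enumerate}
\item[(a)] If $B(s)/s\to\ell\in\C$ as $s\to\infty$, then $\frac1N\int_0^N b(t^2)\dd t\to\ell$ as $N\to\infty$.
\item[(b)] If $B$ is bounded and $a\colon[0,\infty)\to\C$ is bounded and Lipschitz, then $\frac1N\int_0^N a(t)b(t^2)\dd t\to0$ as $N\to\infty$.
\end{enumerate}
\end{prop}

Part (a) is a classical fact about summation methods, versions of which are used in \cite{Aus} and \cite[Lemma~7.2]{Fra}. Both parts will be read off from one identity in Section~\ref{sec:real}. Part (a) justifies all the approximations that we need.

\begin{lemma}\label{lem:closed}
Let $p,q\in[1,\infty]$ and $1/p+1/q\le1$. The pairs $(f_1,f_2)$ for which $A_N(f_1,f_2)\to0$ a.e.\@ form a closed subset of $\LL^p(X)\times\LL^q(X)$.
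\end{lemma}

\begin{proof}
H\"{o}lder's inequality in $t$, Birkhoff's theorem, and Proposition~\ref{prop:main}(a) with $b(s)=|f_2(T^sx)|^q$ show that, almost everywhere,
\[ |A_N(f_1,f_2)|\le A_N(|f_1|^p,1)^{1/p}\,A_N(1,|f_2|^q)^{1/q}\longrightarrow (E_S|f_1|^p)^{1/p}\,(E_T|f_2|^q)^{1/q}. \]
A factor with an infinite exponent is to be read as the corresponding $\LL^\infty$-norm. H\"{o}lder's inequality in $x$ now gives
\[ \Big\|\limsup_{N\to\infty}|A_N(f_1,f_2)|\Big\|_1\le\|f_1\|_p\|f_2\|_q. \]
By bilinearity, whenever $A_N(g_1,g_2)\to0$ a.e., we therefore have
\[ \Big\|\limsup_{N\to\infty}|A_N(f_1,f_2)|\Big\|_1\le\|f_1-g_1\|_p\|f_2\|_q+\|g_1\|_p\|f_2-g_2\|_q. \]
The right side tends to $0$ as $(g_1,g_2)\to(f_1,f_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $E_Tf_2$ is $T$-invariant, \eqref{eqn:birkhoff} gives
\[ A_N(f_1,E_Tf_2)=(M_N^Sf_1)(E_Tf_2)\longrightarrow(E_Sf_1)(E_Tf_2)\quad\text{a.e.} \]
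It remains to show that
\begin{equation}\label{eqn:goal}
A_N(f_1,f_2-E_Tf_2)\longrightarrow0\quad\text{a.e.}
\end{equation}
Bounded functions are dense in $\LL^p(X)$ and $\LL^q(X)$, and $E_T$ is continuous on $\LL^q(X)$. By Lemma~\ref{lem:closed} and homogeneity we may thus assume that $|f_1|,|f_2|\le1$ everywhere.

For a positive integer $n$ set
\[ g_n:=M^S_{1/n}f_1,\qquad h_n:=f_2-M^T_nf_2. \]
Fix any $x\in X$. The function
\[ a(t):=g_n(S^tx)=n\int_t^{t+1/n}f_1(S^ux)\dd u \]
is bounded by $1$ and is $2n$-Lipschitz. The function $b(s):=h_n(T^sx)$ is bounded by $2$, and its primitive
\[ B(s)=\frac1n\int_0^n\Big(\int_0^r f_2(T^ux)\dd u-\int_s^{s+r}f_2(T^ux)\dd u\Big)\dd r \]
is bounded by $n$. Hence Proposition~\ref{prop:main}(b) yields $A_N(g_n,h_n)(x)\to0$ as $N\to\infty$.

Now let $n\to\infty$. By \eqref{eqn:birkhoff} we have $h_n\to f_2-E_Tf_2$ a.e. We also have $g_n\to f_1$ a.e., by the standard argument for Wiener's local ergodic theorem \cite{Wie}. Namely, let $Y\in\mathcal{F}$ be the set where this fails. For each $x$, Lebesgue's differentiation theorem says that $S^tx\notin Y$ for a.e.\@ $t$, so $\mu(Y)=\int_X\int_0^1\mathbf{1}_Y(S^tx)\dd t\dd\mu(x)=0$. By bounded convergence, $(g_n,h_n)\to(f_1,f_2-E_Tf_2)$ in $\LL^2(X)\times\LL^2(X)$, and Lemma~\ref{lem:closed} with both exponents equal to $2$ proves \eqref{eqn:goal}.
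\end{proof}

\section{Real analysis estimates}\label{sec:real}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The interval $[0,1]$ contributes $O(1/N)$ to either average. The function $B(t^2)=\int_0^t2u\,b(u^2)\dd u$ is absolutely continuous on $[1,N]$, and so is $a(t)/(2t)$ for any Lipschitz $a$. Integration by parts gives
\begin{equation}\label{eqn:parts}
\int_1^N a(t)b(t^2)\dd t=\bigg[a(t)\frac{B(t^2)}{2t}\bigg]_{t=1}^{t=N}+\int_1^N\big(a(t)-ta'(t)\big)\frac{B(t^2)}{2t^2}\dd t.
\end{equation}
For (a), take $a=1$. Since $B(t^2)/t^2\to\ell$, each of the two terms on the right equals $\ell N/2+o(N)$. For (b), the functions $a$, $a'$, and $B$ are bounded, so the first term is $O(1)$ and the second is $O(\log N)$. Dividing by $N$ finishes the proof in both cases.
\end{proof}

Theorem~\ref{thm:main} is now fully proved.

\begin{remark}
The theorem remains true with $t^2$ replaced by any strictly increasing convex function $\varphi\in C^2([0,\infty))$ such that $\varphi(0)=0$ and $\varphi'(t)\to\infty$. Examples are $t\log(1+t)$ and $e^t-1$, neither of which, paired with $t$, meets the growth conditions of \cite[Theorem~1.11]{Fra}. Only Proposition~\ref{prop:main} needs to be checked again, and \eqref{eqn:parts} becomes
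\[ \int_1^N a\,b(\varphi)\dd t=\bigg[\frac{a\,B(\varphi)}{\varphi'}\bigg]_1^N+\int_1^N\Big(\frac{a\varphi''}{(\varphi')^2}-\frac{a'}{\varphi'}\Big)B(\varphi)\dd t. \]
In case (b) the right side is $o(N)$, because $\int_1^\infty\varphi''/(\varphi')^2\dd t=1/\varphi'(1)$ and $1/\varphi'\to0$. For case (a), first take $a=b=1$ to see that the nonnegative quantities $\varphi(N)/\varphi'(N)$ and $\int_1^N\varphi\varphi''/(\varphi')^2\dd t$ have sum $N+O(1)$. Given a general $b$, subtract $\ell$ from it, so that $B(\varphi)=o(\varphi)$. The right side with $a=1$ is then $o(N)$, as required.
\end{remark}

\end{document}
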